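\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}
\title[Beauville's invariants of the binary quintic]
{A computer-free answer to Beauville's question on the binary quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beauville attached to a binary quintic six invariants of degree $24$, which encode the $j$-invariants of its five quartic factors. Abdesselam proved by computer algebra that every invariant whose degree is a multiple of $48$ is a polynomial in these six. We give a short proof by hand, valid for all multiples of $24$ from $48$ on. Letting two pairs of roots collide replaces the six invariants by
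$1$, $X$, $X^2+2Y$, $XY$, $Y^2$, $Y^3$,
and it remains only to count the independent products of these polynomials. The reconstruction of five unordered points on the line from their four-point subsets follows.
\end{abstract}

\subjclass[2020]{13A50; 14L24; 14E07}
\maketitle

\section{Introduction}

We work over $\CC$. A quartic del Pezzo surface $\Sigma$ carries a canonical group of automorphisms isomorphic to $(\ZZ/2)^4$. As $\Sigma$ is rational, this defines a conjugacy class $G_\Sigma$ of subgroups of the plane Cremona group. Beauville~\cite{B2} proved the following by birational geometry.

\begin{Proposition}\label{Cremona}
The class $G_\Sigma$ determines $\Sigma$ up to isomorphism.
\end{Proposition}

An earlier version~\cite{B1} of his paper treated general $\Sigma$ by way of a more elementary problem.

\begin{Question}\label{Qpoints}
Is a set of five distinct points of $\PP^1$ determined, up to the action of $PGL_2$, by the unordered list $j_1,\dots,j_5$ of the $j$-invariants of its four-point subsets?
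\end{Question}

Think of the points as the roots of a binary quintic. After denominators are cleared, the coefficients of $\prod_i(z-j_i)$ become invariants $\cB_0,\dots,\cB_5$ of that quintic, of degree $24$. This leads to a stronger question.

\begin{Question}\label{Qinv}
Does $\CC[\cB_0,\dots,\cB_5]$ contain, for some $d_0>0$, every invariant whose degree is a multiple of $d_0$?
\end{Question}

Abdesselam~\cite{A} answered both questions affirmatively; his main theorem is that one can take $d_0=48$. He first uses Maple to evaluate a large resultant and to express the $\cB_i$ in the fundamental invariants. A second machine computation, the rank of a $19\times21$ matrix, settles degree $48$. An induction then gives the higher degrees. In~\cite[\S5.2]{A} he asks for these computations to be brought within reach of hand calculation. We know of no other proof in the literature.

Here we prove that $\CC[\cB_0,\dots,\cB_5]$ contains all invariants of degree $24k$, for every $k\ge2$ (Theorem~\ref{Main}). Abdesselam's theorem is the case of even $k$. The proof never computes the $\cB_i$, and it needs no formula for the fundamental invariants. The number of independent invariants of degree $24k$ is classical, so it suffices to find that many independent products of the $\cB_i$. Their independence is already visible in the lowest-order terms near a quintic with two double roots, and those terms can be read off from five cross-ratios.

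The construction of the $\cB_i$ is Beauville's, as reported in~\cite{A}. The five cross-ratios occur, in slightly different coordinates, in~\cite[\S4]{B1}. Bounding the dimension of a space of products by means of initial terms is a standard device, familiar from the theory of subalgebra bases~\cite{RS}. For the geometry of the five $j$-invariants on $\overline{M}_{0,5}$, see also the last section of~\cite{DFL}. Our contribution is the observation that, for one very simple degeneration, the bound from initial terms is sharp.

Section~\ref{Prelim} states the classical facts we use, all of which are also used in~\cite{A}. Section~\ref{Proof} contains the proof. Section~\ref{Geom} deduces the answer to Question~\ref{Qpoints} and Proposition~\ref{Cremona}, and Section~\ref{Further} raises a further question.

\section{Preliminaries on binary forms}\label{Prelim}

\subsection{Invariants and symmetric functions}\label{Sym}
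An \emph{invariant of degree $d$} of a binary form $F(x_1,x_2)$ is a homogeneous polynomial of degree $d$ in the coefficients of $F$ which is unchanged by the action of $SL_2$.

We use the fundamental theorem on symmetric functions in its homogeneous version (see, e.g.,~\cite{KR}). If a polynomial in the coefficients of binary linear forms $\ell_1,\dots,\ell_n$ is symmetric in these forms and homogeneous of degree $d$ in each, then it is a homogeneous polynomial of degree $d$ in the coefficients of $\ell_1\cdots\ell_n$.

\subsection{The binary quartic}
The quartic
\[
Q=q_0x_1^4+4q_1x_1^3x_2+6q_2x_1^2x_2^2+4q_3x_1x_2^3+q_4x_2^4
\]
has the invariants
\[
S=q_0q_4-4q_1q_3+3q_2^2,\qquad
T=q_0q_2q_4+2q_1q_2q_3-q_2^3-q_0q_3^2-q_1^2q_4 .
\]
The invariant $\Delta=S^3-27T^2$ is nonzero exactly when $Q$ has four distinct roots in $\PP^1$. Their $j$-invariant is then
\begin{equation}\label{j}
j(Q)=\frac{S(Q)^3}{\Delta(Q)}
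=\frac{4}{27}\,\frac{(1-\lambda+\lambda^2)^3}{\lambda^2(1-\lambda)^2},
\end{equation}
where $\lambda$ is the cross-ratio of the roots, taken in any order (see~\cite{Salmon}). In the coordinate $x_1/x_2$, we write cross-ratios as
\[
[a,b,c,d]=\frac{(a-b)(c-d)}{(c-b)(a-d)},\qquad
[a,b,c,\infty]=\frac{a-b}{c-b}.
\]

\subsection{The binary quintic}
By Hermite's theorem (\cite{Hermite}, \cite[pp.~227--234]{Salmon}), the ring of invariants of a quintic $F$ is generated by elements $J,K,L,H$ of degrees $4,8,12,18$, where $J,K,L$ are algebraically independent and $H^2\in\CC[J,K,L]$. The monomials $L^aK^bJ^{6k-3a-2b}$ are therefore a basis of the component of degree $24k$, and its dimension is
\begin{equation}\label{dim}
N_k=\#\{(a,b)\in\ZZ_{\ge0}^2:\ 3a+2b\le6k\}.
\end{equation}
This count is all that we need from Hermite's theorem.

\section{The invariant theory argument}\label{Proof}

\subsection{Beauville's construction}
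Factor the quintic as $F=\ell_1\cdots\ell_5$, put $Q_i=F/\ell_i$, and define $\cB_0,\dots,\cB_5$ by
\begin{equation}\label{B}
\prod_{i=1}^5\bigl(\Delta(Q_i)\,z-S(Q_i)^3\bigr)
=\sum_{m=0}^5\cB_m(F)\,z^{5-m}.
\end{equation}

\begin{Lemma}\label{deg}
Each $\cB_m$ is an invariant of $F$ of degree $24$.
\end{Lemma}

\begin{proof}
The left side of \eqref{B} is $SL_2$-invariant and symmetric in $\ell_1,\dots,\ell_5$. Each of these linear forms occurs in four of the $Q_i$, and $\Delta$ and $S^3$ have degree $6$. So the product is homogeneous of degree $24$ in each linear form, and \S\ref{Sym} applies.
\end{proof}

Write $j_i=j(Q_i)$, and let $e_m$ be the $m$-th elementary symmetric function. Dividing \eqref{B} by its constant term $\cB_5$ gives $\prod_i(1-z/j_i)$. Hence
\begin{equation}\label{elem}
\Bigl(-\frac4{27}\Bigr)^m\,\frac{\cB_{5-m}}{\cB_5}=e_m(r_1,\dots,r_5),
\qquad\text{where}\quad r_i=\frac{4}{27j_i}.
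\end{equation}

\subsection{The main results}
Consider the family
\[
F_{s,t}=x_1\,(x_1-sx_2)\,(x_2-tx_1)\,x_2\,(x_1-x_2),
\]
with roots $0,\ s,\ 1/t,\ \infty,\ 1$. As $(s,t)\to(0,0)$, the first two roots collide, and so do the next two. For $0\le m\le 5$, let $\beta_m(s,t)$ be the value of \eqref{elem} on $F_{s,t}$.

The \emph{initial form} $\ini(f)$ of a nonzero series $f\in\CC[[s,t]]$ is its nonzero homogeneous component of lowest total degree. Put
\[
X=s^2+t^2,\qquad Y=s^2t^2,\qquad Z=X^2+2Y.
\]
Note that $X$ and $Y$ are algebraically independent.

\begin{Proposition}\label{Initial}
The functions $\beta_0,\dots,\beta_5$ are power series in $s,t$, with respective initial forms
\[
1,\quad 2X,\quad Z,\quad 2XY,\quad Y^2,\quad Y^3 .
\]
\end{Proposition}

\begin{proof}
If $\lambda$ is a cross-ratio of the roots of $Q_i$, then by \eqref{j}
\[
r_i=\frac{\lambda^2(1-\lambda)^2}{(1-\lambda+\lambda^2)^3}=\lambda^2+O(\lambda^3).
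\]
For each $i$ we can choose a cross-ratio which is a power series in $s,t$ without constant term. Then $r_i$ is a power series too, and $\ini(r_i)=\ini(\lambda)^2$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c}
i&\text{omitted root}&\multicolumn{1}{c|}{\lambda}&\ini(r_i)\\ \hline
1&0&[1,s,1/t,\infty]=t(1-s)/(1-st)&t^2\\
2&s&[1,0,1/t,\infty]=t&t^2\\
3&1/t&[s,0,1,\infty]=s&s^2\\
4&\infty&[s,0,1,1/t]=s(1-t)/(1-st)&s^2\\
5&1&[s,0,1/t,\infty]=st&s^2t^2
\end{array}
\]
Thus $\beta_5=r_1\cdots r_5$ has initial form $s^6t^6=Y^3$. Let $m\le4$. In $\beta_m=e_m(r_1,\dots,r_5)$, the products containing $r_5$ start in degree $2m+2$, and the others start in degree $2m$. So $\ini(\beta_m)=e_m(t^2,t^2,s^2,s^2)$. This is the coefficient of $w^m$ in
\begin{align*}
(1+s^2w)^2(1+t^2w)^2&=(1+Xw+Yw^2)^2\\
&=1+2Xw+Zw^2+2XYw^3+Y^2w^4.\qedhere
\end{align*}
\end{proof}

Let $W$ be the linear span of these initial forms,
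\[
W=\langle\,1,\ X,\ Z,\ XY,\ Y^2,\ Y^3\,\rangle,
\]
and let $W^k$ be the span of all products of $k$ elements of $W$. As $1\in W$, products of fewer than $k$ elements also lie in $W^k$.

\begin{Proposition}\label{Count}
If $k\ge2$, then $\dim W^k\ge N_k$.
\end{Proposition}

\begin{proof}
Given $a,b\ge0$ with $3a+2b\le6k$, write $a=2p+\epsilon$ and $b=3q+\delta$, where $\epsilon\in\{0,1\}$ and $\delta\in\{0,1,2\}$. Set
\[
M_{a,b}=Z^p\,(Y^3)^q\,\mu,\qquad \mu=X^\epsilon Y^\delta .
\]
The term of $M_{a,b}$ of highest degree in $X$ is $X^aY^b$. These $N_k$ polynomials are therefore linearly independent, and it suffices to show that they lie in $W^k$. We have $Z,Y^3\in W$ and
\[
6(p+q)+3\epsilon+2\delta\le6k .
\]
There are four cases.
\begin{itemize}
\item If $\mu=1$, then $p+q\le k$.
\item If $\mu$ is $X$, $XY$ or $Y^2$, then $p+q\le k-1$ and $\mu\in W$.
\item If $\mu=X\cdot Y^2$, then $p+q\le k-2$ and $\mu\in W^2$.
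\item If $\mu=Y$, then $p+q\le k-1$. Write $Z^p(Y^3)^q$ as a product of exactly $k-1\ge1$ factors taken from $\{1,Z,Y^3\}$. The product of $Y$ with the first factor lies in $W^2$, because
\[
Y=\tfrac12(Z-X\cdot X),\qquad
YZ=X\cdot XY+2Y^2,\qquad
Y\cdot Y^3=Y^2\cdot Y^2 .
\]
The other $k-2$ factors lie in $W$.
\end{itemize}
In each case $M_{a,b}\in W^k$.
\end{proof}

The two propositions together answer Question~\ref{Qinv}.

\begin{Theorem}\label{Main}
For every $k\ge2$, each invariant of the binary quintic of degree $24k$ is a homogeneous polynomial of degree $k$ in $\cB_0,\dots,\cB_5$. In particular, $\CC[\cB_0,\dots,\cB_5]$ contains all invariants whose degree is a multiple of $48$.
\end{Theorem}

\begin{proof}
Initial forms are multiplicative. By Proposition~\ref{Initial}, the initial forms of the products $\beta_{m_1}\cdots\beta_{m_k}$ therefore span $W^k$. By Proposition~\ref{Count}, we can select $N_k$ such products whose initial forms are linearly independent. The selected products are themselves independent: in a nontrivial relation, the terms of lowest degree would give a relation among the initial forms.

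Up to a nonzero constant, $\beta_{m_1}\cdots\beta_{m_k}$ is obtained by evaluating $\cB_{5-m_1}\cdots\cB_{5-m_k}$ on $F_{s,t}$ and dividing by $\cB_5(F_{s,t})^k$. This operation is linear, so the corresponding $N_k$ products of the $\cB_i$ are linearly independent. They are invariants of degree $24k$, and by \eqref{dim} they form a basis in that degree.
\end{proof}

\begin{Remark}
The statement fails for $k=1$, since $N_1=7$. The proof shows what is missing: $Y$ belongs to $W^2$ but not to $W$. To name a seventh invariant, put $\Disc(F)=\prod_{i<j}\det(\ell_i,\ell_j)^2$ and
\[
E=\Disc(F)\prod_{i=1}^5S(Q_i)^2 .
\]
By \S\ref{Sym}, this is an invariant of degree $24$. We have
\[
\Disc(F_{s,t})=s^2t^2(1-s)^2(1-t)^2(1-st)^2,
\]
and each $S(Q_i)$ equals $1/12$ at $s=t=0$. So on $F_{s,t}$ the initial form of $E/\cB_5$ is a nonzero multiple of $Y$. The series $\beta_m$ start in distinct degrees, and none has such an initial form. Hence $E,\cB_0,\dots,\cB_5$ are a basis in degree $24$.

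Geometrically, the $\cB_i$ define a projection from a point of the surface $\operatorname{Proj}\CC[J,K,L]\subset\PP^6$. Surjectivity in all degrees $k\ge2$ agrees with the general behavior of isomorphic projections studied by Alzati and Russo~\cite{AR}, whose results we have not used.
\end{Remark}

\section{Reconstruction and del Pezzo surfaces}\label{Geom}

The deductions in this section follow~\cite[\S4]{A} and~\cite[\S4]{B1}.

\subsection{Five points on the line}

\begin{Theorem}\label{Reconst}
Two sets of five distinct points of $\PP^1$ with the same unordered list $j_1,\dots,j_5$ lie in the same $PGL_2$-orbit.
\end{Theorem}

\begin{proof}
Since $\cB_0=\prod_i\Delta(Q_i)$, the quintics with distinct roots form the affine variety $U=\{\cB_0\ne0\}$. The stabilizer in $GL_2$ of any $F\in U$ is finite: it permutes the five roots, and an element fixing all of them is a scalar whose fifth power is $1$. All orbits in $U$ thus have the same dimension, and so they are closed in $U$. For a reductive group acting on an affine variety, invariant regular functions separate distinct closed orbits~\cite[Ch.~5]{Mukai}.

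A $GL_2$-invariant regular function on $U$ has the form $I/\cB_0^k$, where $I$ is an invariant of degree $24k$. Multiplying numerator and denominator by $\cB_0^2$, we may assume $k\ge2$. By Theorem~\ref{Main}, the function is then a polynomial in the ratios
\[
\cB_m/\cB_0=(-1)^m e_m(j_1,\dots,j_5).
\]
Two quintics in $U$ with the same list of $j$-invariants are therefore in the same $GL_2$-orbit.
\end{proof}

\subsection{Subgroups of the Cremona group}
A quartic del Pezzo surface $\Sigma\subset\PP^4$ can be given by equations $\sum y_i^2=\sum c_iy_i^2=0$, with $c_1,\dots,c_5$ distinct. The group defining $G_\Sigma$ consists of the sign changes of the $y_i$. We quote three facts from~\cite[\S4]{B1}:
\begin{itemize}
\item The class $G_\Sigma$ determines the five elliptic curves $\Sigma\cap\{y_i=0\}$, up to isomorphism and order.
\item The $i$-th curve is the double cover of $\PP^1$ branched at the four points $c_m$ with $m\ne i$.
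\item The $PGL_2$-orbit of $\{c_1,\dots,c_5\}$ determines $\Sigma$ up to isomorphism.
\end{itemize}
By the first two, $G_\Sigma$ determines the unordered list $j_1,\dots,j_5$. Theorem~\ref{Reconst} and the third fact then give Proposition~\ref{Cremona}.

\section{A further question}\label{Further}

The reconstruction problem for $n\ge6$ points is posed in~\cite[\S5.1]{A}, and we have not addressed it. The analogues of the $\cB_i$ again come from symmetric functions of the $j$-invariants of four-point subsets. Initial forms at a boundary point of $\overline{M}_{0,n}$ therefore give a lower bound for the Hilbert function of the algebra they generate. How much of that algebra can be detected at a single boundary point when $n\ge6$?

\end{document}
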